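\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsfonts,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{{\cal G}}
\newcommand{\eps}{\varepsilon}

\title{The discriminator of a general Lucas sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The discriminator $D(n)$ of a sequence of distinct integers is the least modulus
that separates its first $n$ terms. We consider an arbitrary Lucas sequence having neither
$0$ nor $1$ as a characteristic root. We show that a modulus $m$ either belongs to an explicit
set, and then separates the first $m$ terms, or separates at most $(1-c)m+1$ initial terms,
with $c>0$ independent of $m$. This allows us to classify the sequences with $D(n)\sim n$
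and to determine their discriminators exactly for all large $n$. They make up a positive
proportion of all Lucas sequences, and their roots may be multiplicatively independent.
We also prove that the discriminator of the Fibonacci sequence is $\gg n^{4/3-\eps}$.
\end{abstract}

\section{Introduction}
For a sequence of distinct integers, let $D(n)$ be the least positive integer modulo which the
first $n$ terms are pairwise incongruent. Arnold, Benkoski and McCabe \cite{ABM} called this
function the {\it discriminator}. One would like to know which sequences have a discriminator
with a simple description, and what the description is. For a large class of polynomial
sequences this was answered by Moree \cite{Moree} and Zieve \cite{Zieve}: for large $n$,
$D(n)$ is the least $m\ge n$ such that the polynomial permutes $\Z/m\Z$.

For binary recurrences the known results concern special families. Moree and
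Zumalac\'arregui \cite{MZ} proved Salajan's conjecture on the sequence $(3^j-5(-1)^j)/4$,
and Ciolan and Moree \cite{CM} extended this to other initial values. Haque and Shallit
\cite{HS} treated sequences with characteristic roots $t^2$ and $1$. Faye, Luca and Moree
\cite{FLM}, followed by Ferrari, Luca and Moree \cite{FLM2}, treated the Lucas sequences with
characteristic polynomial $X^2-(4k+2)X+1$. In all these cases the roots are multiplicatively
dependent, so that a congruence between two terms is governed by a fixed algebraic curve.
De Clercq et al.\ \cite{dC} found all binary recurrences with $D(2^e)=2^e$ for every $e$, and
Ferrari \cite{Ferrari} studied the analogous property for odd primes, leaving open the other
values of $D$. It is pointed out in \cite{FLM} that for most binary recurrences, the Fibonacci
numbers among them, the discriminator is not understood even conjecturally.

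Here we take arbitrary integers $P,Q$ and consider the Lucas sequence
$$U_0=0,\qquad U_1=1,\qquad U_{n+2}=PU_{n+1}-QU_n.$$
Thus $D(n)$ is the least modulus separating $U_0,\ldots,U_{n-1}$. Put $\Delta=P^2-4Q$.

\begin{Def}
Let $\G$ be the set of integers $m\ge1$ with the following properties.
\begin{itemize}
\item[{\rm(G1)}] Every prime factor of $m$ divides $\Delta$ and does not divide $Q$.
\item[{\rm(G2)}] For each odd prime $p\mid m$, the multiplicative order $t_p$ of $P/2$ modulo $p$ divides $m$.
\item[{\rm(G3)}] If $4\mid m$, then $P\equiv2$ and $Q\equiv1\pmod4$.
\item[{\rm(G4)}] If $9\mid m$, then $9\nmid P^2-Q$.
\end{itemize}
A prime is called free if each of its powers divides some element of $\G$.
\end{Def}
A prime $p\ge5$ is free as soon as it divides one element of $\G$. Let $g(n)$ be the least
element of $\G$ that is $\ge n$, with $g(n)=\infty$ if there is none.

\begin{Thm}\label{main}
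Suppose that the $U_n$ are distinct and that $Q(P-Q-1)\ne0$.\\
{\rm 1)} If there are at least two free primes, then
$$D(n)=g(n)$$
for every sufficiently large $n$, and $D(n)/n\to1$.\\
{\rm 2)} If there is exactly one free prime, then $\liminf D(n)/n=1<\limsup D(n)/n$.\\
{\rm 3)} If there is no free prime, then $\liminf D(n)/n>1$.
\end{Thm}

\begin{cor}\label{density}
The pairs $(P,Q)$ such that $D(n)=g(n)$ for all large $n$ have lower density at least $1/100$ in $\Z^2$.
\end{cor}

\begin{cor}\label{double}
Let $a\ne2$ be an integer with $|a|\ge2$. For all large $n$, the discriminator of
$(ja^{j-1})_{j\ge0}$ is the least $m\ge n$ that divides $a^m-1$.
\end{cor}

For $(P,Q)=(4k+2,1)$ the set $\G$ is the one found in \cite{FLM,FLM2}. Table 1 gives other
examples. In its first three rows the roots are multiplicatively independent, a case in which
we know of no earlier determination of a discriminator.

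\medskip
\centerline{\bf TABLE 1}
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$(P,Q)$ & roots & for large $n$, $D(n)$ is the least $m\ge n$ with\\
\hline
$(2,-11)$ & $1\pm2\sqrt3$ & $m=2^a3^b$\\
\hline
$(26,69)$ & $23,\ 3$ & $m=2^a5^b$, $a\ge2$\\
\hline
$(17,31)$ & $(17\pm\sqrt{165})/2$ & $m=3^a5^b11^c$, and $b\ge1$ if $c\ge1$\\
\hline
$(6,9)$ & $3,\ 3$ & $m\mid3^m-1$\\
\hline
\end{tabular}
\end{center}

Following \cite{MZ}, let the {\it incongruence index} $\iota(m)$ be the largest $N$ such that
$U_0,\ldots,U_{N-1}$ are distinct modulo $m$. Theorem \ref{main} rests on a gap in the possible
values of $\iota(m)/m$.

\begin{Thm}\label{gap}
Let $P,Q$ and $m\ge1$ be arbitrary integers. If $m\in\G$, then $\iota(m)=m$. If $m\notin\G$, then
$$\iota(m)\le\Big(1-\frac1q\Big)m+1,$$
where $q$ is the largest among $2000$ and the primes dividing both $m$ and $Q(P-Q-1)$.
\end{Thm}

The number $2000$ has not been optimized. The dependence on the primes is necessary: equality
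holds if $m>2000$ is a prime factor of $Q$ having $P$ as a primitive root. The case $P=Q+1$,
excluded in Theorem \ref{main}, is of a different nature. There $\iota(p)=p-1$ for every odd
prime $p$ having $Q$ as a primitive root, cf.\ Sun \cite{Sun}.

The Fibonacci numbers have $\G=\{1\}$, and for them we obtain a power saving. Since $F_1=F_2$,
their discriminator $D_F(n)$ is defined using $F_2,\ldots,F_{n+1}$; it is tabulated in \cite{dC}.

\begin{Thm}\label{fib}
Let $\eps>0$. For every $m\ge1$ there are $2\le i<j\ll_\eps m^{3/4+\eps}$ with
$F_i\equiv F_j\pmod m$. Consequently $D_F(n)\gg_\eps n^{4/3-\eps}$ for every $\eps>0$.
\end{Thm}

The exponent $3/4$ was obtained in \cite{MZ} for the Salajan sequence modulo {\it primes}. For
that sequence it fails modulo powers of $2$ and $5$, and the point of Theorem \ref{fib} is that
it covers every modulus. By contrast, we show in the appendix that $D(n)\ll n$ if $Q=1$,
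$|P|\ge3$ or $Q=-1$, $|P|\ge2$.

In cases 2) and 3) of Theorem \ref{main} we do not determine $D(n)$ for all large $n$. In
particular, the simple description expected in \cite{dC} is obtained here only for large $n$,
and only for those Lucas sequences of that class which have a free prime besides $2$.

\section{Strategy of the proofs}
That $\iota(m)=m$ for $m\in\G$ is a $p$-adic computation, carried out in Section \ref{prep}.
With two free primes, the ratio of consecutive elements of $\G$ tends to $1$. As in
\cite{Moree,Zieve,FLM}, any fixed saving in $\iota(m)/m$ then rules out all other moduli.

The classical upper bound for $\iota(m)$ is the index of appearance, the least $n\ge1$ with
$m\mid U_n$. If $Q=1$, the index of an odd prime $p\nmid\Delta$ is at most $(p+1)/2$, and this
provides the saving in \cite{FLM}. In general the index can be $p\pm1$. Nor do the exponential
sums of \cite{MZ} help, as independent roots do not lead to a curve of bounded degree.

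We use the maximality of the index itself. It implies that most integers $k$ occur as the
distance between two congruent terms. We do not know where these terms lie. However, a long
initial block of distinct terms reappears periodically up to a scalar factor, and in Section
\ref{dist} we show by counting that such a pattern cannot accommodate so many distances. In
Section \ref{outside} we extend this from primes to all moduli.

For Theorem \ref{fib} we write $m=Mk^2$ with $M$ squarefree. Deforming the equality $F_1=F_2$
gives a lattice of pairs $(i,j)$ with $F_i\equiv F_j\pmod{k^2}$. Each prime factor of $M$
imposes one further condition, defined by an elliptic curve or a parabola. These conditions are
not independent, since the periods have common factors. We satisfy them simultaneously by
combining Weil's bound with an argument of local lemma type.

\section{Preparations for the proof}\label{prep}
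Put $R=\Z[X]/(X^2-PX+Q)$ and define a linear map $\sigma$ by $\sigma(a+bX)=b$. Then
$U_n=\sigma(X^n)$, and the kernel of $\sigma$ consists of the scalars. We write $\nu_p$ for the
$p$-adic valuation.

A prime $p\nmid Q$ is called {\it split}, {\it inert} or {\it ramified} according as $X^2-PX+Q$
has two roots, no root or a double root in $\F_p$. We put $\epsilon_p=1,-1,0$ respectively. The
last case occurs iff $p\mid\Delta$. The group
$$H(p^b)=(R/p^bR)^*/(\Z/p^b\Z)^*$$
has order $p^{b-1}(p-\epsilon_p)$, and $p^b\mid U_n$ iff $X^n$ is trivial in it. Hence
\begin{equation}\label{rank}
p^{b-1}(p-\epsilon_p)\mid n\quad\Longrightarrow\quad p^b\mid U_n .
\end{equation}
The next lemma is of a familiar kind, see \cite{Bumby,dC,Ferrari}. We put $t_2=1$.

\begin{Lem}\label{local}
Let $m\in\G$ and $b=\nu_p(m)\ge1$. If $i\ge0$, $k\ge1$ and $t_p\mid k$, then
$U_{i+k}\equiv U_i\pmod{p^b}$ iff $p^b\mid k$.
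\end{Lem}
{\it Proof}. If $p^b=2$, this is clear from $U_n\equiv n\pmod2$. Otherwise $a=P/2$ is a
$p$-adic unit. We work in $R\otimes\Z_p$ and put $\pi=X-a$. Then $\sigma(\pi)=1$, and
$\pi^2=\Delta/4$ is divisible by $p$, and by $4$ if $p=2$. Thus
\begin{equation}\label{first}
X^k\equiv1+ka^{-1}\pi,\qquad X^i\pi\equiv a^i\pi\pmod p .
\end{equation}
This gives $U_{i+k}-U_i\equiv ka^{i-1}\pmod p$, which settles the case $b=1$.

For $b\ge2$ we show by induction on $e=\nu_p(k)$ that
\begin{equation}\label{lift}
X^k\equiv1+cp^e\pi\pmod{p^{e+1}}\quad\text{for some integer $c$ with }p\nmid c .
\end{equation}
For $e=0$ this is (\ref{first}). To pass from $k$ to $pk$, write $X^k=1+y$ and note that
$p^{2e+1}\mid y^2$. If $e\ge1$ or $p\ge5$, it follows that $(1+y)^p\equiv1+py\pmod{p^{e+2}}$.
The same holds if $e=0$ and $p=2$, since then $4\mid y^2$. If $e=0$ and $p=3$, then
$$(1+y)^3\equiv1+3c(1+\Delta/12)\pi\pmod9 .$$
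Here $1+\Delta/12\equiv a^2+\Delta/12=(P^2-Q)/3\not\equiv0\pmod3$ by (G4). This proves
(\ref{lift}). Multiplying by $X^i$ and applying $\sigma$, we find that
$\nu_p(U_{i+k}-U_i)=\nu_p(k)$. \qed

\begin{Prop}\label{perm}
If $m\in\G$, then $\iota(m)=m$.
\end{Prop}
{\it Proof}. Let $m=p_1^{b_1}\cdots p_r^{b_r}$ with $p_1<\cdots<p_r$, and suppose that
$U_i\equiv U_j\pmod m$ with $i<j$. By (G2), and since $t_{p_s}<p_s$, the number $t_{p_s}$
divides $p_1^{b_1}\cdots p_{s-1}^{b_{s-1}}$. So Lemma \ref{local} shows successively that
$p_1^{b_1},\ldots,p_r^{b_r}$ divide $j-i$. \qed

\section{Distances between congruent terms}\label{dist}
From now on $\theta=1-1/2000$. The following lemma is the key to Theorem \ref{gap}.

\begin{Lem}\label{blocks}
Let $z\ge1$ and $t\ge3$ be integers. Let $(v_n)_{n\in\Z}$ be a sequence in $\Z/M\Z$ satisfying
$v_{n+z}=\lambda v_n$ with $\lambda$ a unit. Suppose that for every $k\ge1$ with $t\nmid k$
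there is an $i$ with $v_{i+k}=v_i$. If $N\le z$ and $v_0,\ldots,v_{N-1}$ are distinct, then
$$N\le(22z+21)/23 .$$
\end{Lem}
{\it Proof}. Put $s=z-N$, $L=N-s$ and $\delta=1-1/t$. We may assume that $L>0$. Note that among
any $h$ consecutive integers at least $\delta(h-1)$ and at most $\delta(h+1)$ are not divisible
by $t$.

Divide $\Z$ into blocks $B_j=[jz,jz+N)$ and gaps $C_j=[jz+N,(j+1)z)$. The sequence is injective
on each block. For each $k$ with $s<k\le N$ and $t\nmid k$, choose one pair $(i,i+k)$ with
$v_i=v_{i+k}$. This gives at least $\delta(L-1)$ pairs. The members of a pair do not lie in the
same block. They do not lie in the same gap, as $k>s$, and there is no whole block strictly
between them, as $k\le N$. After translating by multiples of $z$ we may therefore assume that
every pair belongs to
$$B_0\times C_0,\qquad C_0\times B_1\qquad\text{or}\qquad B_0\times B_1 .$$
A pair of the first or of the second kind is determined by its member in $C_0$. So if there are
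$r$ pairs of the third kind, then
\begin{equation}\label{count}
\delta(L-1)\le2s+r .
\end{equation}

Suppose that $r\ge1$, and write the pairs of the third kind as $(N-1-x,z+y)$ with $x,y\ge0$.
By injectivity on the blocks the $r$ values of $x$ are distinct, and so are those of $y$. Since
$k=s+1+x+y$, the mean of $k$ over these pairs is at least $s+r$. On the other hand, the values
of $k$ are distinct, at most $N$, and not divisible by $t$. The $j$th largest is thus at most
$N+2-j/\delta$. Therefore $s+r\le N+2-(r+1)/(2\delta)$, which implies that
$$r\le\frac{2\delta L}{2\delta+1}+1 .$$
This also holds if $r=0$. Inserting it in (\ref{count}) and using $\delta\ge2/3$, we obtain
$$\frac{2L}{21}\le\frac{\delta(2\delta-1)}{2\delta+1}\,L\le2s+2 .$$
Hence $N=L+s\le22(z-N)+21$. \qed

\begin{Lem}\label{ram}
Let $p$ be an odd prime and $w\in\F_p\setminus\{0,1\}$. There are $0\le i<j\le\theta p$ with $iw^i=jw^j$.
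\end{Lem}
{\it Proof}. Differentiating the identity $\sum_{n=0}^{p-1}Y^n=(Y-1)^{p-1}$ in $\F_p[Y]$ gives
$$\sum_{n=0}^{p-1}nw^n=-w(w-1)^{p-2}\ne0 .$$
The summands therefore do not run through $\F_p$, and we can take $j\le p-1$. This suffices for
$p\le2000$. Let $p>2000$. If $w=-1$, take $i=(p-1)/2$ and $j=(p+1)/2$. Otherwise $w$ has order
$t\ge3$, and for $t\nmid k$ the equation $(i+k)w^k=i$ has a solution $i$ modulo $p$. Lemma
\ref{blocks}, with $v_n=nw^n$, $z=p$ and $\lambda=w$, allows us to take
$j\le(22p+21)/23\le\theta p$. \qed

\begin{Lem}\label{unram}
Let $p$ be an odd prime not dividing $Q\Delta(P-Q-1)$. Let $b,e\ge1$ and $M=p^b$. At least one
of the following holds.\\
{\rm 1)} There are $0\le i<j\le\theta M$ with $U_{ei}\equiv U_{ej}\pmod M$.\\
{\rm 2)} We have $p\le43$, and $p\mid U_n$ only if $(p+1)\mid n$.
\end{Lem}
{\it Proof}. Put $Y=X^e\in(R/MR)^*$, $v_n=\sigma(Y^n)$ for $n\in\Z$, and $z=|H(M)|$. Let $N$ be
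maximal such that $v_0,\ldots,v_{N-1}$ are distinct. Statement 1) says that $N\le\theta M$.
Since $Y^z$ is a scalar unit $\lambda$, we have $v_{n+z}=\lambda v_n$ and $v_z=v_0=0$, so $N\le z$.

If $Y$ does not generate $H(M)$, then $v_n=0$ for some $1\le n\le z/2\le2M/3$, and we are done.
Assume that it does. If $Y^k-1$ is a unit, then $Y^i(Y^k-1)$ is a scalar for some $i$. That is,
\begin{equation}\label{every}
Y^k-1\in(R/MR)^*\quad\Longrightarrow\quad v_{i+k}=v_i\text{ for some }i .
\end{equation}
(For $R/MR=\F_{p^2}$ this is the observation behind Bose's difference sets \cite{Bose}.)

Let $p$ be inert. Both $Y$ and $X$ generate $H(p)$, which has order $p+1$. So 2) holds if
$p\le43$. Further, $R/pR$ is a field and $Y^k-1$ is a unit whenever $(p+1)\nmid k$. For $p\ge47$
we apply Lemma \ref{blocks} with $t=p+1$ and $z=M(1+1/p)$, and find that
$$N\le\frac{22+43/p}{23}\,M\le\Big(1-\frac4{1081}\Big)M\le\theta M .$$

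Let $p$ be split. Then $R/MR\cong(\Z/M\Z)^2$ with $X$ corresponding to a pair $(\alpha,\beta)$,
and $Y^z=1$. As $p\nmid P-Q-1$, neither $\alpha$ nor $\beta$ is $1$ modulo $p$. As $X^e$
generates $H(M)$, the integer $e$ is coprime to $z$, and so to $p-1$. The orders $r_1,r_2$ of
$\alpha^e,\beta^e$ modulo $p$ are thus divisors of $z$ that exceed $1$. It follows that
$Y^k-1$ is a unit for at least $z(1-1/r_1)(1-1/r_2)\ge z/4$ classes $k$ modulo $z$.

For each of them (\ref{every}) gives an ordered pair of distinct classes modulo $z$, with
difference $k$, on which $v$ takes the same value. At least one member lies in $C=[N,z)$. There
are at most $2|C|$ such pairs with exactly one member in $C$, since $v$ is injective on
$[0,N)$. Pairs with both members in $C$ have at most $2|C|$ distinct differences. Hence
$z/4\le4(z-N)$, and so $N\le15z/16\le\theta M$. \qed

\section{Moduli outside $\G$}\label{outside}
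\subsection{Moduli for which the terms are unevenly distributed}
If $d\mid m$, then each class modulo $d$ contains at most $m/d$ of the terms
$U_0,\ldots,U_{\iota(m)-1}$. This has the following consequences.

\begin{Lem}\label{uneven}
Let $p$ be a prime factor of $m$.\\
{\rm 1)} If $p\mid Q$, or if $p\mid P-Q-1$ and $p\nmid\Delta$, then $\iota(m)\le(1-1/p)m+1$.\\
{\rm 2)} If $p\mid U_n$ only when $(p+1)\mid n$, then $\iota(m)\le(1-1/p^2)m+1$.\\
{\rm 3)} If $m$ satisfies {\rm(G1)} but fails {\rm(G3)} or {\rm(G4)}, then $\iota(m)\le7m/9$.
\end{Lem}
{\it Proof}. 1) If $p\mid Q$, then $U_n\equiv P^{n-1}\pmod p$ for $n\ge1$. So either $U_0$ is
the only term divisible by $p$, or $U_1$ is the only term that is not. In the remaining case
$Q\not\equiv0,1$ and $U_n\equiv(Q^n-1)/(Q-1)$ modulo $p$, and the class $-1/(Q-1)$ is omitted.

2) At least $(\iota(m)-1)p/(p+1)$ of the first $\iota(m)$ terms are coprime to $p$. This number
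cannot exceed $(1-1/p)m$.

3) Suppose that (G3) fails. Then $4\mid m$, $P$ is even, $Q$ is odd and $U_n\equiv n\pmod2$. If
$4\mid P$, all terms of even index are $0$ modulo $4$. Otherwise $P\equiv2$, $Q\equiv3\pmod4$,
and all terms of odd index are $1$ modulo $4$. Either way a class modulo $4$ is omitted.
Suppose that (G4) fails. Then $9\mid m$ and $9\mid U_3$. We have $3\mid U_n$ iff $3\mid n$, and
then $9\mid U_n$. So the classes $3$ and $6$ modulo $9$ are omitted. \qed

\subsection{Moduli having an unramified prime factor}
\begin{Lem}\label{caseA}
Suppose that $(m,Q)=1$, that $m$ has a prime factor not dividing $\Delta$, and that no such
prime factor divides $P-Q-1$. Then $\iota(m)\le\theta m+1$.
\end{Lem}
{\it Proof}. Write $m=hp_1^{b_1}\cdots p_r^{b_r}$, where the prime factors of $h$ are ramified,
the $p_i$ are distinct and not ramified, and $r\ge1$. By (\ref{rank}), $h\mid U_{hn}$ for all $n\ge0$.

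If some $p_i$ equals $2$, then $P$ and $Q$ are odd, $U_n$ is even iff $3\mid n$, and part 2 of
Lemma \ref{uneven} applies. So let all $p_i$ be odd. If $r\ge2$, we use the index of appearance
as in \cite{FLM}. By (\ref{rank}) we have $U_n\equiv U_0\pmod m$ for
$$n=2h\prod_{i=1}^rp_i^{b_i-1}\,\frac{p_i-\epsilon_{p_i}}2\le2m\cdot\frac23\cdot\frac35=\frac{4m}5 .$$
If $r=1$, we apply Lemma \ref{unram} with $M=p_1^{b_1}$ and $e=h$. In its first alternative
$U_{hi}\equiv U_{hj}\pmod m$, so $\iota(m)\le hj\le\theta m$. In the second we use part 2 of
Lemma \ref{uneven}, noting that $43^2<2000$. \qed

\subsection{Moduli having only ramified prime factors}
\begin{Lem}\label{caseB}
If $m$ satisfies {\rm(G1)} but not {\rm(G2)}, then $\iota(m)\le\theta m$.
\end{Lem}
{\it Proof}. Choose an odd prime $p\mid m$ with $t_p\nmid m$. Put $e=m/p$ and
$w=(P/2)^e\in\F_p$. Then $w\ne0,1$, and $e\mid U_e$ by (\ref{rank}). We have $U_{en}=U_eU'_n$,
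where $U'$ is the Lucas sequence attached to the characteristic polynomial of $X^e$. Modulo $p$
this polynomial has the double root $w$, so $U'_n\equiv nw^{n-1}\pmod p$. By Lemma \ref{ram}
there are $0\le i<j\le\theta p$ with $p\mid U'_j-U'_i$. Then $m\mid U_{ej}-U_{ei}$ and
$ej\le\theta m$. \qed

\section{The proof of Theorems \ref{main} and \ref{gap}}
{\it Proof of Theorem} \ref{gap}. For $m\in\G$ use Proposition \ref{perm}. If $m$ fails (G1),
then part 1 of Lemma \ref{uneven} or Lemma \ref{caseA} applies. If $m$ satisfies (G1) but fails
another condition, then part 3 of Lemma \ref{uneven} or Lemma \ref{caseB} applies. \qed

\noindent{\it Proof of Theorem} \ref{main}. Let $q$ be the largest among $2000$ and the prime
factors of $Q(P-Q-1)$. Since $D(n)$ is the least $m$ with $\iota(m)\ge n$, Theorem \ref{gap}
gives, for every $n\ge1$,
\begin{equation}\label{sandwich}
\min\Big\{g(n),\ \frac q{q-1}(n-1)\Big\}\le D(n)\le g(n).
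\end{equation}
The set $\G$ is closed under taking least common multiples. If $m\in\G$ and $p\mid m$ is free,
then $pm\in\G$. If $p\mid m$ is not free, then $p\le3$ and $p^2\nmid m$.

If $p_1$ and $p_2$ are distinct free primes, then $\G$ contains all numbers $m_0p_1^ap_2^b$,
$a,b\ge0$, for some $m_0$. As $\log p_1/\log p_2$ is irrational, the ratio of consecutive such
numbers tends to $1$. Hence $g(n)/n\to1$, and part 1 follows from (\ref{sandwich}).

If $p$ is the only free prime, then $\G$ is an infinite subset of $\{dp^a:d\mid6,\ a\ge0\}$. So
$D(n)=n$ infinitely often. As $\G$ has only $O(\log x)$ elements up to $x$, we also have
$\limsup g(n)/n>1$, and (\ref{sandwich}) gives part 2. If there is no free prime, then $\G$ is
finite and (\ref{sandwich}) gives part 3. \qed

\noindent{\it Proof of Corollary} \ref{density}. If $P\equiv2$, $Q\equiv1\pmod4$, $5\mid\Delta$
and $5\nmid Q$, then $2^a5^b\in\G$ for $a\ge2$ and $b\ge0$. In particular the $U_n$ are distinct,
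by Proposition \ref{perm}. These pairs have density $\frac1{16}\cdot\frac4{25}$, and those with
$P=Q+1$ have density zero. \qed

\noindent{\it Proof of Corollary} \ref{double}. Here $(P,Q)=(2a,a^2)$ and $\Delta=0$. Conditions
(G3) and (G4) follow from $(m,a)=1$. Since the order of $a$ modulo $p^b$ divides $t_pp^{b-1}$,
we get $\G=\{m:m\mid a^m-1\}$. Any prime $p\mid a-1$ is free. As
$\nu_p(a^{p^c}-1)=c+O(1)$, for large $c$ the number $a^{p^c}-1$ has a prime factor $\ell\ne p$.
Then $p^c\ell^b\in\G$ for all $b$, so $\ell$ is free as well. \qed

\section{The Fibonacci discriminator}
We write $\omega(n)$ for the number of distinct prime factors of $n$, and use repeatedly that
$K^{\omega(n)}\ll_{K,\eps}n^\eps$.

\subsection{Small solutions of simultaneous conditions}
\begin{Def}
Let $p$ be a prime and $\Gamma$ an abelian group of order at most $2p$. A set
$S\subseteq\Gamma^2$ is called $p$-uniform if it contains the identity and
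$|\sum_{s\in S}\chi(s)|\le8|S|/\sqrt p$ for every non-trivial character $\chi$ of $\Gamma^2$.
\end{Def}
The inequality is automatic for $p<64$. In the next result nothing is assumed about the orders
of $g$ and $h$.

\begin{Prop}\label{box}
For each $\eps>0$ there is a constant $C$ with the following property. Let $M$ be squarefree,
and for each $p\mid M$ let $S_p\subseteq\Gamma_p^2$ be $p$-uniform. Let
$g,h\in\prod_{p\mid M}\Gamma_p$. If $N_1,N_2>0$ and $N_1N_2\ge CM^{3/2+\eps}$, then there are
integers $0\le u\le N_1$ and $0\le v\le N_2$, not both zero, with $(g_p^u,h_p^v)\in S_p$ for
every $p\mid M$.
\end{Prop}
{\it Proof}. We prove this with $6\eps$ in place of $\eps$. For $f\mid M$ put
$\Gamma_f=\prod_{p\mid f}\Gamma_p$, so that $|\Gamma_f|\le2^{\omega(f)}f$. Let $A_f$ and $B_f$
be the orders of the images of $g$ and $h$ in $\Gamma_f$. Put $J=\lceil1/\eps\rceil$ and fix
$K=K(\eps)\ge1$ such that
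\begin{equation}\label{K}
\frac{32}{Kp^\eps}\le\frac12\,4^{-1-J\omega(n)}\quad\text{for all primes $p$ and all }1\le n\le2p .
\end{equation}

{\it Step 1: two reductions}. For a prime $\ell$ let $e_\ell$ be the $J$th largest of the
numbers $\nu_\ell(|\Gamma_p|)$, $p\mid M$, with $e_\ell=0$ if $\omega(M)<J$. Put
$E=\prod\ell^{e_\ell}$. Then $E^J\le|\Gamma_M|\le M^2$, so $E\le M^{2\eps}$. Replace
$g,h,N_1,N_2$ by $g^E,h^E,N_1/E,N_2/E$. Now $N_1N_2\ge CM^{3/2+2\eps}$, and
\begin{equation}\label{sparse}
\text{each prime $\ell$ divides $A_pB_p$ for fewer than $J$ primes $p\mid M$.}
\end{equation}

Next put $W(f)=K^{\omega(f)}f^{3/2+\eps}$ and choose $d\mid M$ minimizing $A_dB_d/W(d)$.
Comparison with the divisor $1$ gives $A_dB_d\le W(d)$. Replace $g,h,N_1,N_2$ by
$g^{A_d},h^{B_d},N_1/A_d,N_2/B_d$. The conditions at the primes dividing $d$ now hold for all
$u,v$, so we replace $M$ by $M/d$. For $f\mid M/d$ the new orders are $A_{fd}/A_d$ and
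$B_{fd}/B_d$. With the new data (\ref{sparse}) still holds, and by the choice of $d$ we have
\begin{equation}\label{large}
A_fB_f\ge W(f)\quad(f\mid M),\qquad N_1N_2\ge C'M^{3/2+\eps}.
\end{equation}
Here $C'$ depends only on $C$ and $\eps$, and tends to infinity with $C$.

If $A_M\le N_1$ or $B_M\le N_2$, then $(A_M,0)$ or $(0,B_M)$ is a solution. So assume that
\begin{equation}\label{short}
N_1<A_M,\qquad N_2<B_M .
\end{equation}
As $|\Gamma_M|\ll_\eps M^{1+\eps}$, this forces $N_1,N_2\ge1$ when $C'$ is large. Replacing $C'$
by $C'/4$, we may take $N_1$ and $N_2$ to be integers.

{\it Step 2: the complete average}. Let $1+\eta_p(u,v)$ equal $|\Gamma_p|^2/|S_p|$ if
$(g_p^u,h_p^v)\in S_p$, and $0$ otherwise. By Fourier inversion and $p$-uniformity,
\begin{equation}\label{fourier}
\prod_{p\mid f}\eta_p(u,v)=\sum_{\chi,\psi}c_f(\chi,\psi)\chi(g)^u\psi(h)^v,\qquad
|c_f(\chi,\psi)|\le8^{\omega(f)}f^{-1/2},
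\end{equation}
where $\chi,\psi$ run over the characters of $\Gamma_f$. Let $w(f)$ be the mean of
(\ref{fourier}) over $u$ modulo $A_M$ and $v$ modulo $B_M$. Only the $|\Gamma_f|^2/(A_fB_f)$
terms with $\chi(g)=\psi(h)=1$ contribute. So (\ref{large}) gives
\begin{equation}\label{weight}
|w(f)|\le\prod_{p\mid f}\frac{32}{Kp^\eps}.
\end{equation}
We identify a divisor of $M$ with its set of prime factors and put
$Z(V)=\sum_{f\subseteq V}w(f)$. We claim that
\begin{equation}\label{LLL}
Z(V)\ge\tfrac12Z(V\setminus\{p\})>0\qquad(p\in V).
\end{equation}
The induction on $|V|$ that follows is the one familiar from the Lov\'asz local lemma and from
Dobrushin's criterion for polymer models, see \cite{SS}.

Join two primes $p\ne p'$ of $V$ by an edge if $(A_pB_p,A_{p'}B_{p'})>1$. By (\ref{sparse}), $p$
has at most $J\omega(|\Gamma_p|)$ neighbours. For a non-empty $\gamma\subseteq V$ let $\gamma^+$
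consist of $\gamma$ and its neighbours. Then $|w(\gamma)|\le\frac124^{-|\gamma^+|}$ by (\ref{K})
and (\ref{weight}). By the Chinese remainder theorem, $w(f\cup f')=w(f)w(f')$ if $f$ and $f'$
are disjoint and no edge joins them. Sorting the sets $f$ that contain $p$ by the connected
component $\gamma$ of $p$ in $f$, we get
$$Z(V)=Z(V\setminus\{p\})+\sum_\gamma w(\gamma)Z(V\setminus\gamma^+),$$
with $\gamma$ running over the connected subsets of $V$ containing $p$. By induction, starting
from $Z(\emptyset)=1$, we have $0<Z(V\setminus\gamma^+)\le2^{|\gamma^+|}Z(V\setminus\{p\})$. The
sum is thus at most $\frac12Z(V\setminus\{p\})\sum_\gamma2^{-|\gamma^+|}$ in absolute value. Now
$2^{-|\gamma^+|}$ is the proportion of the subsets of $V$ having $\gamma$ as the component of
$p$, so $\sum_\gamma2^{-|\gamma^+|}\le1$. This proves (\ref{LLL}), whence $Z(M)\ge2^{-\omega(M)}$.

{\it Step 3: the incomplete average}. Let $Z^*$ be the mean of $\prod_{p\mid M}(1+\eta_p)$ over
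$1\le u\le N_1$ and $1\le v\le N_2$. It suffices to show that $Z^*>0$. Expand the product and
use (\ref{fourier}). The terms with $\chi(g)=\psi(h)=1$ contribute exactly $Z(M)$.

Fix $f\mid M$. Since $A_M\le A_f|\Gamma_{M/f}|$, by (\ref{short}) the number of $\chi$ with
$\chi(g)=1$ is
$$|\Gamma_f|/A_f\le|\Gamma_M|/A_M\le|\Gamma_M|/N_1 .$$
Put $\Lambda=1+\log|\Gamma_M|$, and let $\|x\|$ be the distance from $x$ to $\Z$. For the other
characters we have
$$\sum_{\chi(g)\ne1}\Big|\frac1{N_1}\sum_{u=1}^{N_1}\chi(g)^u\Big|
\le\frac{|\Gamma_f|}{A_f}\sum_{a=1}^{A_f-1}\frac1{2N_1\|a/A_f\|}\le\frac{\Lambda|\Gamma_f|}{N_1}.$$
The same estimates hold for $\psi$, $h$ and $N_2$. Therefore
$$|Z^*-Z(M)|\le\sum_{f\mid M}\frac{8^{\omega(f)}}{\sqrt f}\cdot\frac{3\Lambda^2|\Gamma_f||\Gamma_M|}{N_1N_2}
\le\frac{3\cdot64^{\omega(M)}\Lambda^2M^{3/2}}{N_1N_2}.$$
By (\ref{large}) this is less than $2^{-\omega(M)}$ once $C'$ is large in terms of $\eps$. \qed

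\subsection{A curve of genus one}
For a prime $p$ let $T_p$ be the group of elements $x=x_0+x_1\sqrt5$ of $\Z[\sqrt5]/(p)$ with
$x_0^2-5x_1^2=1$. Its order is at most $2p$, and equals $p-(\frac5p)$ for $p>5$.

\begin{Lem}\label{curve}
The set ${\cal C}_p=\{(x,y)\in T_p^2:x_0+x_1=y_0+3y_1\}$ is $p$-uniform.
\end{Lem}
{\it Proof}. It contains $(1,1)$, and we may assume that $p>64$. We use Weil's theorem
\cite{Weil} in the following form. Let ${\cal C}/\F_p$ be obtained by removing $r\ge1$ geometric
points from a smooth, projective, geometrically irreducible curve of genus $\gamma$. Consider a
geometrically irreducible unramified abelian covering of $\cal C$ of degree prime to $p$, and a
non-trivial character $\chi$ of its group. Then
$$\Big|\sum_{s\in{\cal C}(\F_p)}\chi({\rm Frob}_s)\Big|\le(2\gamma-2+r)\sqrt p .$$

Let $T$ be the torus $x_0^2-5x_1^2=1$, and ${\cal C}\subset T^2$ the curve
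$x_0+x_1=y_0+3y_1$. Fix $\sqrt5\in\overline{\F}_p$ and put $\phi=(1+\sqrt5)/2$. In the
coordinates $a=\phi x$ and $b=\phi^2y$ the curve is
$$a+a^{-1}=b-b^{-1},$$
and it is smooth. If $t$ denotes the common value, its function field is
$\overline{\F}_p(t,\sqrt{t^2-4},\sqrt{t^2+4})$. So $\cal C$ is geometrically irreducible, and
of genus $1$ by the Riemann--Hurwitz formula. There are four points over $t=\infty$. At these
points the pair of orders of $x$ and $y$ takes each of the values $(\pm1,\pm1)$ once, and $x,y$
have no other zeros or poles. In particular $|{\cal C}_p|\ge p-3-2\sqrt p\ge p/2$.

Pull back to $\cal C$ the Lang covering $s\mapsto{\rm Frob}(s)s^{-1}$ of $T^2$. It is unramified
with group $T_p^2$, and the Frobenius element at a rational point is that point \cite{Lang}. Over
$\overline{\F}_p$ it is obtained by extracting $n$th roots of $x$ and $y$, where $n=|T_p|$. By
Kummer theory it is geometrically irreducible provided that $x^iy^j$ is an $n$th power in the
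function field only when $n\mid i$ and $n\mid j$.

If $x^iy^j$ is an $n$th power, then its orders at infinity give $n\mid i+j$ and $n\mid i-j$. So
the only other possibility is $i\equiv j\equiv n/2\pmod n$. Then $xy$ would be a square, and its
square root would have exactly one pole, a simple one. This is impossible in genus $1$. Weil's
theorem now bounds every non-trivial character sum over ${\cal C}_p$ by
$4\sqrt p\le8|{\cal C}_p|/\sqrt p$. \qed

\subsection{Proof of Theorem \ref{fib}}
Write $m=Mk^2$ with $M$ squarefree. Let $\phi=(1+\sqrt5)/2$, and let $\tau$ be its order in
$(\Z[\phi]/(4k))^*$, that is, the period of the Fibonacci sequence modulo $4k$. The period
modulo $n$ is at most $6n$, see \cite{FB}, so $\tau\le24k$. Put
$$\xi=\phi^\tau=c+d\sqrt5 .$$
Then $c,d\in\Z$ with $c\equiv1$ and $d\equiv0\pmod{2k}$. The norm of $\xi$ is $\pm1$ and is $1$
modulo $4$, so $c^2-5d^2=1$. As $(c+1)/2$ is coprime to $k$, it follows that $k^2\mid c-1$. Hence
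$5d^2\equiv2(c-1)\pmod{k^3}$, and for $r\ge0$ the binomial theorem gives
\begin{equation}\label{taylor}
\xi^r\equiv1+r^2(c-1)+rd\sqrt5\pmod{k^3\Z[\sqrt5]}.
\end{equation}

For integers $u,v\ge0$ put
$$i=1+\tau(3u+kv),\qquad j=2+\tau u .$$
Write $\xi^{3u+kv}=x_0+x_1\sqrt5$ and $\xi^u=y_0+y_1\sqrt5$. The coefficient of $\sqrt5$ in
$\phi^n$ is $F_n/2$, and so
\begin{equation}\label{values}
F_i=x_0+x_1,\qquad F_j=y_0+3y_1 .
\end{equation}
With $d=kd_1$, we infer from (\ref{taylor}) that
\begin{equation}\label{parabola}
F_i-F_j\equiv8u^2(c-1)+kvd\equiv k^2\big(20(d_1u)^2+d_1v\big)\pmod{k^3}.
\end{equation}
Thus $k^2\mid F_i-F_j$ for all $u,v$. We now choose the data in Proposition \ref{box}.

If $p\mid M$ and $p\nmid k$, take $\Gamma_p=T_p$, $g_p=\xi$, $h_p=\xi^k$ and
$S_p=\{(y,z):(y^3z,y)\in{\cal C}_p\}$. This is the image of ${\cal C}_p$ under an automorphism
of $T_p^2$, so it is $p$-uniform. If $(g_p^u,h_p^v)\in S_p$, then $p\mid F_i-F_j$ by (\ref{values}).

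If $p\mid M$ and $p\mid k$, take for $\Gamma_p$ the additive group of $\F_p$, with $g_p=h_p=d_1$
and $S_p=\{(a,b):20a^2+b=0\}$. For $p>5$ a non-trivial character sum over $S_p$ either vanishes
or is a Gauss sum of absolute value $\sqrt p$. So $S_p$ is $p$-uniform for every $p$. If
$(d_1u,d_1v)\in S_p$, then $\nu_p(F_i-F_j)\ge2\nu_p(k)+1$ by (\ref{parabola}).

Apply Proposition \ref{box} with $N_1=(CkM^{3/2+\eps})^{1/2}$ and $N_2=N_1/k$. We obtain
$(u,v)\ne(0,0)$ for which $m\mid F_i-F_j$. Here $i\ge3$ is odd and $j\ge2$ is even, as $\tau$ is
even. Finally,
$$\max\{i,j\}\le2+4\tau N_1\ll_\eps k^{3/2}M^{3/4+\eps/2}\le m^{3/4+\eps}.$$
Interchanging $i$ and $j$ if necessary gives the first assertion. Applied with $m=D_F(n)$ it
yields $n\ll_\eps D_F(n)^{3/4+\eps}$, and hence the second. \qed

\section{Appendix: other sequences whose roots are units}
\begin{Prop}
If $Q=1$ and $|P|\ge3$, or $Q=-1$ and $|P|\ge2$, then $D(n)\ll_Pn$.
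\end{Prop}
{\it Proof}. Modulo $P$ the terms of even index are $0$ and those of odd index are $\pm1$. So a
multiple of $P$ separates terms whose indices have opposite parity. Let $V_n$ be the trace of
$X^n$. Since $Q=\pm1$, the identities
$$U_{a+b}-Q^bU_{a-b}=V_aU_b,\qquad U_{a+b}+Q^bU_{a-b}=U_aV_b$$
show that any other difference of two of the first $n$ terms has the form $\pm U_aV_b$ with
$1\le a,b<n$.

Let $p$ be a prime factor of the odd number $U_5=P^4-3P^2Q+1>1$. If $p\mid V_b$, then
$p\mid U_{2b}$, so $5\mid b$ and $p\mid U_b$. This contradicts $V_b^2-\Delta U_b^2=\pm4$. By
Lucas's law of repetition we therefore have
$\nu_p(U_aV_b)=\nu_p(U_a)\le\nu_p(U_5)+\nu_p(a)$. So if $p^e$ is the least power of $p$ that is
$\ge n$, then the modulus $|P|U_5p^e$ separates the first $n$ terms. \qed

\end{document}
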